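\documentclass[12pt,letterpaper]{amsart}

\usepackage{amssymb,amsthm,amsmath,enumerate,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Line Shellings and the Hilbert Scheme of the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cartwright and Sturmfels asked whether every monomial ideal in the Hilbert scheme $H_{d,n}$ of the diagonal in $(\mathbb{P}^{d-1})^n$ has a shellable Stanley--Reisner complex. We show that this holds for all $n$ if and only if $d\le 3$, with a counterexample in $H_{4,12}$. Using a lexicographic line shelling, we also show that no counterexample comes from a triangulation: every subdivision of a product of two simplices, regular or not, is shellable.
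\end{abstract}

\maketitle

\section{Introduction}

This article compares two sources of Cohen--Macaulay complexes. In 1971, Bruggesser and Mani shelled the boundary of a polytope by moving along a line \cite{BM}, and their method shells every regular triangulation. In 2010, Cartwright and Sturmfels proved that every ideal with the multigraded Hilbert function of the diagonal in $(\mathbb{P}^{d-1})^n$ is radical and Cohen--Macaulay \cite{CS}. These ideals form a Hilbert scheme $H_{d,n}$. Cartwright and Sturmfels asked whether the simplicial complex of every monomial ideal in $H_{d,n}$ is shellable \cite[Section 2]{CS}. We answer their question and find the value of $d$ at which the answer changes.

\begin{theorem}\label{thm:main}
Let $d,n\ge 1$.
\begin{enumerate}[(a)]
\item If $d\le 3$ or $n\le 3$, the complex of every monomial ideal in $H_{d,n}$ is shellable.
\item If $(d,n)=(4,12)$, or if $d\ge 4$ and $n\ge 13$, then $H_{d,n}$ contains a monomial ideal whose complex is not shellable.
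\end{enumerate}
\end{theorem}

The pairs with $d\ge4$ and $4\le n\le 12$, other than $(4,12)$, are not decided here.

The best-known monomial points of $H_{d,n}$ are the triangulations of the product of simplices $\Delta^{d-1}\times\Delta^{n-1}$. The theorem of Bruggesser and Mani covers the regular ones. However, non-regular triangulations exist \cite{DL}, and for fixed $d\ge 3$ and large $n$ almost all triangulations are non-regular \cite{Santos}. For these there is no convex lift along which to move.

Backman, Dorpalen-Barry, Nathanson, Partida and Prime recently showed that line shellings can survive the loss of convexity \cite{BDNPP}. They attach a point to each maximal cone of a Bergman fan, namely a vertex of a normal complex. A generic linear functional on these points need not give a shelling, but the lexicographic order does. Our order for products of simplices takes a similar form. To each cell $\sigma$ we attach a point $v_\sigma$ with coordinates $0,\pm1$, obtained by exploring the bipartite graph of $\sigma$ from a fixed node (Definition \ref{def:point}).

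\begin{theorem}\label{thm:product}
Let $\cT$ be a polyhedral subdivision of $\Delta^{d-1}\times\Delta^{n-1}$ with no new vertices. The lexicographic order on the points $v_\sigma$ is a shelling order for $\cT$.
\end{theorem}

A second similarity with \cite{BDNPP} is that we study an order through its first elements on one-dimensional pieces. The complex of any monomial ideal in $H_{d,n}$ is threaded by trees, which we call \emph{lines}. For a triangulation, the order in Theorem \ref{thm:product} traverses each line outward from a distinguished root. This rule makes sense for every monomial ideal, and any order obeying it is a shelling (Proposition \ref{prop:parents}). We prove Theorem \ref{thm:main}(a) by constructing such orders.

In the other direction, every shelling retains a trace of this rule (Corollary \ref{cor:two}). That restriction is incompatible with a cubical complex found by Hall \cite{Hall} and brought into learning theory by Chalopin, Chepoi, Moran and Warmuth \cite{CCMW}. To prove Theorem \ref{thm:main}(b), we show that every complex of this kind extends to a point of $H_{d,n}$ (Lemma \ref{lem:flag} and Proposition \ref{prop:extend}).

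Earlier shellability results concern special points of the Hilbert scheme. Cartwright and Sturmfels shelled its unique Borel-fixed point, and deduced the Cohen--Macaulay property for all other points by degeneration. They also described the monomial points of $H_{2,n}$ by trees, which settles the case $d=2$. Castillo, Cid-Ruiz, Mohammadi and Monta\~no extended the Borel-fixed shelling to generic initial ideals of multiplicity-free varieties \cite{CCMM}. Theorem \ref{thm:main}(b) shows that shellability does not pass from the generic initial ideal back to the monomial ideals which degenerate to it.

Section \ref{sec:background} collects definitions and the results we quote, and Section \ref{sec:examples} gives examples. Section \ref{sec:lines} develops the combinatorics of lines. Theorem \ref{thm:product} is proved in Section \ref{sec:product}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

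\subsection{Additional Related Works}

Edelsbrunner proved that the cells of a regular subdivision can be sorted from front to back as seen from any point \cite{Edels}. We prove Theorem \ref{thm:product} by finding one viewpoint which works without regularity. It is a relative of the rooted perturbation in Cunningham's network simplex method \cite{Cunn}. Orders generated by wall crossings of this kind also appear in Liu's work on flips \cite{Liu}, and for triangulations we claim no priority for the acyclicity implied by Proposition \ref{prop:lex}. Horn used constructibility, a weakening of shellability, in studying these subdivisions as tropical oriented matroids \cite{Horn}. We know of no earlier statement of Theorem \ref{thm:product}.

Our argument for $d=3$ is modeled on the sweeping lemma for pseudoline arrangements \cite{FW}, and it parallels the existence of corner peelings for two-dimensional ample classes \cite{CCMW}. Chepoi and Maat have recently extended ample classes and corner peelings from cubes to products of larger sets \cite{CM}. For the wider class of ideals that grew out of \cite{CS}, see \cite{CDG}.

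\section{Background}\label{sec:background}

We write $[n]=\{1,\dots,n\}$, $\N=\{0,1,\dots\}$, and $|u|=\sum_j u_j$. The standard basis vectors are $e_1,e_2,\dots$.

\subsection{Shellings}

Let $K$ be a pure simplicial complex with a linear order on its facets. A \Dfn{ridge} is a face of codimension one. For a facet $F$, put
\[
R(F)=\{x\in F: F\setminus\{x\}\text{ lies in an earlier facet}\}.
\]

\begin{definition}[Shellable Simplicial Complex]
The order is a \Dfn{shelling} if, for every facet $F$, the set $R(F)$ lies in no earlier facet.
\end{definition}

We use two standard facts. The first is the counting argument of Kalai \cite{Kalai}.

\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}[(i)]
\item For any order, the number $|K|$ of faces is at most $\sum_F 2^{|F|-|R(F)|}$. Equality holds exactly when the order is a shelling.
\item In a shellable complex, any two facets containing a face $G$ are joined by a sequence of facets containing $G$ in which consecutive terms share a ridge.
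\end{enumerate}
\end{lemma}

\begin{proof}
Assign each face to the first facet containing it. Every face assigned to $F$ contains $R(F)$. All faces between $R(F)$ and $F$ are assigned to $F$ if and only if $R(F)$ is. This proves (i). In a shelling, if $F\supseteq G$ is not the first facet containing $G$, then $G$ omits some $x\in R(F)$. So $F$ shares a ridge containing $G$ with an earlier facet, and (ii) follows by iterating.
\end{proof}

For a polyhedral subdivision of a polytope, we call the maximal polytopes \Dfn{cells}, and a common facet of two cells a \Dfn{wall}. An order on the cells is a \Dfn{shelling} if each cell after the first meets the union of the earlier cells in a nonempty initial segment of a shelling of its boundary \cite[Definition 8.1]{Ziegler}. For triangulations the two definitions agree.

A facet of a polytope $\sigma$ is \Dfn{visible} from a point $p$ if its hyperplane strictly separates $p$ from the interior of $\sigma$. Bruggesser and Mani proved that if $p\notin\sigma$ lies on no facet hyperplane, then the visible facets form an initial segment of a shelling of $\partial\sigma$ \cite[Section 8.2]{Ziegler}. The following consequence is well known.

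\begin{lemma}\label{lem:visible}
Let $\cT$ subdivide a polytope $\Pi$, and let $p$ be an interior point of $\Pi$ lying on the hyperplane of no wall. Order the cells so that, across each wall, the cell on the side of $p$ comes first. Any such order is a shelling.
\end{lemma}

\begin{proof}
Fix $z\in\Pi$. For all small $\varepsilon>0$, the point $(1-\varepsilon)z+\varepsilon p$ lies in the interior of one cell $\sigma_z$. Among the cells containing $z$, this is the only one with no visible facet through $z$. A visible facet does not lie in $\partial\Pi$, so it is a wall shared with an earlier cell. Hence $\sigma_z$ is the first cell containing $z$.

It follows that each cell meets the earlier cells exactly in its visible facets. Only the cell containing $p$ has none, and the theorem of Bruggesser and Mani applies to all the others.
\end{proof}

\subsection{Products of Simplices}

Write
\[
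\Pi=\Delta^{d-1}\times\Delta^{n-1}=\Big\{(x_0,\dots,x_{d-1};y_1,\dots,y_n)\in\R_{\ge0}^{d+n}:\sum_i x_i=\sum_j y_j=1\Big\}.
\]
Let $W$ be the ordered set of \Dfn{nodes} $r_0<\dots<r_{d-1}<c_1<\dots<c_n$. We call the $r_i$ rows and the $c_j$ columns. The vertex $x_i=y_j=1$ of $\Pi$ is identified with the edge $r_ic_j$. If a set of edges forms a graph on $W$ with $\kappa$ components, then its affine span has dimension $d+n-1-\kappa$. In particular, the vertices of a cell $\sigma$ form a connected graph $G_\sigma$ on $W$.

\begin{definition}\label{def:point}
For a node $w$, let $\nu_\sigma(w)\in\R^W$ be the indicator vector of the neighbors of $w$ in $G_\sigma$ if $w$ is a row, and the negative of that vector if $w$ is a column. List the nodes by setting $w_1=c_1$, and letting $w_{t+1}$ be the smallest unlisted node adjacent in $G_\sigma$ to one of $w_1,\dots,w_t$. The \Dfn{point of $\sigma$} is the concatenation
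\[
v_\sigma=\big(\nu_\sigma(w_1),\nu_\sigma(w_2),\dots,\nu_\sigma(w_{d+n})\big).
\]
\end{definition}

The list and the graph can be recovered from $v_\sigma$ one block at a time, so distinct cells have distinct points.

\subsection{The Hilbert Scheme of the Diagonal}

Let $S$ be the polynomial ring over a field in variables $X_{ij}$, for $0\le i<d$ and $j\in[n]$, graded by $\deg X_{ij}=e_j$. The scheme $H_{d,n}$ parametrizes the homogeneous ideals $I$ with
\[
\dim (S/I)_m=\binom{|m|+d-1}{d-1}\qquad\text{for all }m\in\N^n.
\]

\begin{theorem}[{\cite[Section 2]{CS}}]\label{thm:CS}
Every ideal in $H_{d,n}$ is radical and Cohen--Macaulay.
\end{theorem}

Thus a monomial ideal in $H_{d,n}$ is the Stanley--Reisner ideal of a pure complex on $\{0,\dots,d-1\}\times[n]$. We call such a complex \Dfn{diagonal}. The $j$th \Dfn{column} of a face $G$ is $G_j=\{i:(i,j)\in G\}$, and we write $G=(G_1|\cdots|G_n)$.

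\begin{lemma}\label{lem:count}
A complex is diagonal if and only if, for every $b\in\N^n$, the number $f_b$ of faces with column sizes $b$ equals $\binom{d-1+k}{|b|}$, where $k$ is the number of nonzero entries of $b$.
\end{lemma}

\begin{proof}
Let $m$ have support $J$, with $|J|=k$. The Hilbert function of the Stanley--Reisner ring at $m$ is $\sum_b f_b\prod_{j\in J}\binom{m_j-1}{b_j-1}$, summed over the vectors $b$ with support $J$. This relation is unitriangular, so the Hilbert function and the numbers $f_b$ determine each other. For the stated values, Vandermonde's identity turns the sum into
\[
\sum_{t\ge0}\binom{d-1+k}{t+k}\binom{|m|-k}{t}=\binom{|m|+d-1}{d-1}.\qedhere
\]
\end{proof}

\begin{example}\label{ex:Z}
With the convention $\max\emptyset=0$, let
\[
Z=\Big\{G:\sum_j\max G_j\le d-1\Big\}.
\]
The number of its faces with column sizes $b$ is the coefficient of $t^{d-1}$ in $t^{|b|-k}/(1-t)^{|b|+1}$, which is $\binom{d-1+k}{|b|}$. So $Z$ is diagonal. Up to relabeling, it is the Borel-fixed point of \cite{CS}.

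Every triangulation of $\Pi$ without new vertices is also diagonal. It is unimodular, so the monomials supported on its faces correspond to the lattice points of the cone over $\Pi$, and there are $\binom{|m|+d-1}{d-1}$ such points with $y=m$.
\end{example}

\subsection{Maximum Classes}

Let $C\subseteq\{0,1\}^n$. A \Dfn{cube} of $C$ is a nonempty product $Q_1\times\dots\times Q_n$ contained in $C$. For $U\subseteq[n]$, the \Dfn{restriction} $C|_U$ is the projection of $C$ to $\{0,1\}^U$, and $U$ is \Dfn{shattered} if this projection is onto. For $Y\subseteq[n]$, the \Dfn{reduction} $C^Y$ is the set of $c\in\{0,1\}^{[n]\setminus Y}$ with $\{c\}\times\{0,1\}^Y\subseteq C$.

\begin{definition}
For $s\ge0$, the class $C$ is \Dfn{$s$-maximum} if it shatters no set of size $s+1$ and has $\binom{n}{\le s}=\sum_{i\le s}\binom ni$ elements. For $s<0$, only the empty class is $s$-maximum.
\end{definition}

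The basic example is the Hamming ball $\{c:|c|\le s\}$.

\begin{proposition}[{see \cite[Section 3.1]{CCMW}}]\label{prop:maximum}
Let $C$ be $s$-maximum, and let $Y,U\subseteq[n]$ be disjoint. Then $C^Y|_U$ is $(s-|Y|)$-maximum, and the complement of $C$ is $(n-s-1)$-maximum. Every nonempty reduction of $C$ induces a connected subgraph of the hypercube graph.
\end{proposition}

If $|Y|<s\le n$, then $C^Y$ is connected and has more than one element, so it has no isolated vertex. Hence all maximal cubes of $C$ have dimension $s$. A \Dfn{corner} of $C$ is an element lying in only one maximal cube.

\begin{theorem}[{\cite{Hall}, \cite[Section 4]{CCMW}}]\label{thm:Hall}
There is a $3$-maximum class in $\{0,1\}^{12}$ with no corner.
\end{theorem}

Each of the $299$ elements of this class therefore lies in at least two of its $3$-dimensional cubes.

\section{Illustration of Main Results}\label{sec:examples}

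\subsection{A Triangulation}

For the staircase triangulation of $\Delta^2\times\Delta^2$, Theorem \ref{thm:product} gives the order
\[
(012|2|2)\prec(01|12|2)\prec(01|1|12)\prec(0|012|2)\prec(0|01|12)\prec(0|0|012).
\]
For instance, the lists of the second and third cells both begin $c_1,r_0,r_1$, and the first two blocks of their points agree. The neighbors of $r_1$ are $\{c_1,c_2\}$ in the second cell and $\{c_1,c_2,c_3\}$ in the third, which decides the comparison. The sets $R(F)$ have sizes $0,1,1,1,2,1$, giving the $h$-vector $(1,4,1)$.

\subsection{Two Lines}

Here are the facets of two diagonal complexes with $d=2$ and $n=3$:
\[
(1|01|1),\ (01|0|1),\ (0|0|01)\qquad\text{and}\qquad(01|0|0),\ (0|01|0),\ (0|0|01).
\]
The first triangulates a prism by a path of three tetrahedra. The outer two meet only in an edge, so the middle one cannot come last in a shelling. Our counterexample consists of many constraints of this sort which cannot all be met.

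The second complex is $Z$. Its three tetrahedra share the triangle $(0|0|0)$, so it does not triangulate a polytope. Branching of this kind gives the freedom needed to build the counterexample.

\section{Combinatorics of Diagonal Complexes: Lines and Parents}\label{sec:lines}

Throughout this section $K$ is a diagonal complex. A face has \Dfn{type} $u\in\N^n$ if its $j$th column has $u_j+1$ elements for every $j$. By purity and Lemma \ref{lem:count}, there is exactly one facet $F(u)$ of each type $u$ with $|u|=d-1$, and there are no other facets.

A ridge shared by two facets meets every column. Otherwise both facets would be obtained by filling its empty column, and they would have the same type.

\begin{definition}
For $a\in\N^n$ with $|a|=d-2$, the \Dfn{line} $T_a$ is the bipartite graph of containments between the ridges of type $a$ and the facets $F(a+e_1),\dots,F(a+e_n)$.
\end{definition}

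For $d=2$ these are the trees of \cite{CS}.

\begin{lemma}\label{lem:tree}
Each line $T_a$ is a tree. Two of its nodes other than $F(a+e_j)$ have different $j$th columns if and only if the path between them passes through $F(a+e_j)$.
\end{lemma}

\begin{proof}
The $j$th column is unchanged along every edge not incident to $F(a+e_j)$, while distinct neighbors of $F(a+e_j)$ have distinct $j$th columns. So no cycle passes through $F(a+e_j)$, and $T_a$ is a forest. By Lemma \ref{lem:count} it has $(d-1+n)+n$ nodes. It has $\sum_j(a_j+2)=d-2+2n$ edges, so it is a tree. The second assertion follows from the first sentence of this proof.
\end{proof}

We root $T_a$ at $F(a+e_1)$. The \Dfn{parent} on $T_a$ of any other facet is the next facet on its path to the root. Thus $F(u)$ has one parent for each $j\ge2$ with $u_j>0$. This parent lies on $T_{u-e_j}$, and it contains all of $F(u)$ except one vertex in column $j$.

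\begin{proposition}\label{prop:parents}
Any order of the facets of $K$ in which every facet follows its parents is a shelling.
\end{proposition}

\begin{proof}
Let $q(u)$ be the number of $j\ge2$ with $u_j>0$. By hypothesis $|R(F(u))|\ge q(u)$. By Lemma \ref{lem:standard}(i), it suffices to show that
\[
|K|=\sum_{|u|=d-1}2^{\,d-1+n-q(u)}.
\]
By Lemma \ref{lem:count} we may check this for $K=Z$. Assign to $G\in Z$ the vector $u$ with $|u|=d-1$ and $u_j=\max G_j$ for $j\ge2$. The faces assigned to $u$ are those with $G_j\subseteq\{0,\dots,u_j\}$ for all $j$, and with $u_j\in G_j$ whenever $j\ge2$ and $u_j>0$. There are $2^{d-1+n-q(u)}$ of them.
\end{proof}

The next lemma is used in both halves of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:cross}
Let $\cS$ be a set of facets of $K$ generating a shellable complex, and let $x\ne x'$ be vertices in column $l$. Suppose that $G\cup\{x\}$ and $G\cup\{x'\}$ each lie in a member of $\cS$. Then some member of $\cS$ contains $G\cup\{x\}$ and has at least two vertices in column $l$.
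\end{lemma}

\begin{proof}
Join the first member to the second by a sequence of members containing $G$, using Lemma \ref{lem:standard}(ii). The last term contains $x'$, so there is a first term whose $l$th column does not consist of $x$ alone. This term contains $x$: either it begins the sequence, or it shares with its predecessor a ridge, and that ridge meets column $l$.
\end{proof}

\begin{corollary}\label{cor:two}
In any shelling of $K$, if a facet $F$ has exactly two vertices in column $l$, then at most one of them lies in $R(F)$.
\end{corollary}

\begin{proof}
Suppose that both vertices $x,x'$ lie in $R(F)$. Apply Lemma \ref{lem:cross} to the facets before $F$, with $G=F\setminus\{x,x'\}$. We obtain an earlier facet whose columns are all at least as large as those of $F$. It has the type of $F$, so it equals $F$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:product}}\label{sec:product}

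Fix an interior point $p=(x;y)$ of $\Pi$ with $x_i=1/d$ for all $i$ and $y_1>1-1/d$. We show that the lexicographic order sorts the cells from front to back as seen from $p$.

\begin{proposition}\label{prop:lex}
The point $p$ lies on the hyperplane of no wall of $\cT$. If cells $\sigma$ and $\sigma'$ share a wall and $\sigma$ is on the side of $p$, then $v_\sigma$ lexicographically precedes $v_{\sigma'}$.
\end{proposition}

\begin{proof}
The vertices of a wall form a graph on $W$ with two components. Let $A$ and $B$ be their node sets, with $c_1\in A$, and consider the function
\[
h=\sum_{r_i\in B}x_i-\sum_{c_j\in B}y_j.
\]
Its value on the edge $r_ic_j$ is $1$ if $c_j\in A$ and $r_i\in B$, is $-1$ if $r_i\in A$ and $c_j\in B$, and is $0$ otherwise. Thus $h=0$ is the hyperplane of the wall. Name the two cells so that $h\ge0$ on $\sigma$ and $h\le0$ on $\sigma'$. Then:
\begin{itemize}
\item $G_\sigma$ and $G_{\sigma'}$ have the same edges inside $A$ and inside $B$;
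\item every other edge of $G_\sigma$ joins a column in $A$ to a row in $B$;
\item every other edge of $G_{\sigma'}$ joins a row in $A$ to a column in $B$.
\end{itemize}
Since $G_\sigma$ is connected, $B$ contains a row. Hence $h(p)\ge 1/d-(1-y_1)>0$, so $p$ is off the hyperplane and on the side of $\sigma$.

The three statements above show that $\nu_\sigma(w)\le\nu_{\sigma'}(w)$ coordinatewise for every $w\in A$. If equality holds, then $w$ has the same neighbors in both graphs, and all of them lie in $A$.

Now list the nodes for both cells as in Definition \ref{def:point}. Both lists begin with $c_1\in A$. Suppose that they agree in positions $1,\dots,t$, that these nodes lie in $A$, and that the first $t$ blocks of $v_\sigma$ and $v_{\sigma'}$ agree. By the previous paragraph, the lists agree in position $t+1$, and that node again lies in $A$. As $B$ is nonempty, this cannot go on until all nodes are listed. So the first blocks that differ are $\nu_\sigma(w)$ and $\nu_{\sigma'}(w)$ for a single node $w\in A$. Since $\nu_\sigma(w)\le\nu_{\sigma'}(w)$, the point $v_\sigma$ comes first.
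\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
By Proposition \ref{prop:lex}, the lexicographic order satisfies the hypothesis of Lemma \ref{lem:visible}.
\end{proof}

\begin{remark}
This order is the origin of the parent rule. Let $\cT$ be a triangulation, so that each cell is a spanning tree on $W$, and consider $F(a+e_j)$. By the proof above, deleting an edge at $c_j$ gives a ridge visible from $p$ exactly when the deletion separates $c_j$ from $c_1$. There is one such edge if $j\ne1$, and none if $j=1$. Crossing visible ridges along $T_a$ therefore leads, through ever earlier facets, to the root. So every facet follows its parents.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In Section \ref{sub:sweep} we prove part (a) by ordering the facets according to the parent rule. In Section \ref{sub:extend} we build diagonal complexes from maximum classes, and in Section \ref{sub:counter} we deduce part (b).

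\subsection{Sweeping Outward from the Roots}\label{sub:sweep}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $K$ be diagonal. If the parent relation has no directed cycle, then $K$ is shellable by Proposition \ref{prop:parents}. This covers $d\le2$, where there is at most one line.

Suppose that $n\le3$. Passing to a parent changes the type from $u$ to $u-e_j+e_k$, where $j\neq 1$ and $k\ne j$. On a directed cycle, $u_1$ is therefore constant, so $n=3$ and every step is $\pm(e_2-e_3)$. Some step is then followed by its reverse. This makes two facets $F(a+e_2)$ and $F(a+e_3)$ parents of each other on the rooted tree $T_a$, which is impossible.

It remains to treat $d=3$. Write $F_{jk}=F_{kj}=F(e_j+e_k)$ and $T_j=T_{e_j}$. The facets on $T_j$ are $F_{j1},\dots,F_{jn}$. They are exactly the facets with at least two vertices in column $j$, and the root is $F_{j1}$. The facet $F_{11}$ has no parent. For $k\ne1$, the facet $F_{1k}$ has one parent, on $T_1$, and $F_{kk}$ has one parent, on $T_k$. Every other facet $F_{jk}$ has a parent on $T_j$ and a parent on $T_k$.

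Let $\cS$ be a longest sequence of distinct facets which begins with $F_{11}$, shells the complex it generates, and lists each of its terms after the parents of that term. We show that $\cS$ contains every facet. On each line, the paths from the terms of $\cS$ to the root pass only through facets in $\cS$. So Lemma \ref{lem:tree} gives:
\begin{equation}\label{eq:constant}
\text{if }F_{lk}\notin\cS,\text{ then all terms of $\cS$ on $T_l$ have the same $k$th column.}
\end{equation}

\medskip
\noindent\textbf{Step 1.} \emph{Every facet $F\notin\cS$ has a parent outside $\cS$.}

Suppose that all parents of $F$ are in $\cS$. Let $R$ be the set of vertices of $F$ omitted by some parent. If we append $F$ to $\cS$, then $R\subseteq R(F)$. By maximality of $\cS$, the set $R$ must lie in some term of $\cS$. We rule this out in three cases.

\begin{enumerate}
\item \textsf{Case 1}: $F=F_{1k}$ with $k\ne1$. Here $R=\{x\}$ with $x$ in column $k$, and the parent contains a different vertex of that column. By Lemma \ref{lem:cross}, some term of $\cS$ lies on $T_k$. Then the root $F$ of $T_k$ is in $\cS$, a contradiction.

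\item \textsf{Case 2}: $F=F_{kk}$ with $k\neq1$. Again $R=\{x\}$ with $x$ in column $k$, and Lemma \ref{lem:cross} gives a term of $\cS$ on $T_k$ containing $x$. The parent of $F$ is a term on $T_k$ omitting $x$. This contradicts \eqref{eq:constant}.

\item \textsf{Case 3}: $F=F_{jk}$ with $1,j,k$ distinct. Here $R=\{x,z\}$, with $x$ in column $j$ and $z$ in column $k$. The parent on $T_j$ contains $F\setminus\{z\}$, so it contains $x$ and a vertex $z'\ne z$ of column $k$. Lemma \ref{lem:cross}, applied to $z,z'$ and $G=\{x\}$, gives a term of $\cS$ on $T_k$ containing $x$. The parent on $T_k$ omits $x$. This contradicts \eqref{eq:constant}.
\end{enumerate}

\medskip
\noindent\textbf{Step 2.} \emph{The sequence $\cS$ contains every facet.}

A facet on $T_1$ has no parent on any other line. By Step 1 and induction on the distance to the root, $\cS$ contains every facet on $T_1$. In particular it contains the root of every line.

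Call an ordered pair $(j,k)$ \emph{exposed} if $F_{jk}\notin\cS$ and its parent on $T_j$ is in $\cS$. If some facet is missing from $\cS$, then an exposed pair exists. For an exposed pair, Step 1 shows that $j\ne k$ and that the parent of $F_{jk}$ on $T_k$ is missing. So the set
\[
M(j,k)=\{m: F_{km}\notin\cS\text{ and $F_{km}$ is a proper ancestor of $F_{jk}$ on $T_k$}\}
\]
is nonempty. Choose an exposed pair minimizing $|M(j,k)\setminus\{k\}|$, and put $M=M(j,k)$. Let $l\in M$ be such that $F_{kl}$ is closest to the root of $T_k$. Then $(k,l)$ is exposed, and so $l\ne k$.

Let $P\in\cS$ be the parent of $F_{jk}$ on $T_j$, and let $P'\in\cS$ be the parent of $F_{kl}$ on $T_k$. Let $\rho$ and $\rho'$ be the first and last ridges on the path in $T_k$ from $F_{jk}$ to $P'$. The facets between them are the $F_{km}$ with $m\in M$. By Lemma \ref{lem:tree}, $\rho$ and $\rho'$ differ exactly in the columns indexed by $M$.

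The face $\tau=\rho\cap P$ is obtained from $F_{jk}$ by deleting one vertex in column $j$ and one in column $k$. So it has one vertex in each column. Let $G$ be the part of $\tau$ in the columns outside $M$. Then
\[
G\subseteq P\qquad\text{and}\qquad G\subseteq\rho'=P'\cap F_{kl}.
\]
Since $l\in M\setminus\{k\}$, the faces $\tau\subseteq P$ and $\rho'\subseteq P'$ have different single vertices in column $l$. By Lemma \ref{lem:cross}, some term $P''$ of $\cS$ on $T_l$ contains $G$.

Now take $m\in M(k,l)\setminus\{l\}$. The facet $F_{lm}$ is a proper ancestor of $F_{kl}$ on $T_l$, so $m\ne k$. It is not in $\cS$, so it is neither $P''$ nor an ancestor of $P''$. Hence it lies in the interior of the path from $F_{kl}$ to $P''$. By Lemma \ref{lem:tree}, the $m$th columns of $F_{kl}$ and $P''$ are different singletons. Both facets contain $G$, so $m\in M$. We have shown that
\[
M(k,l)\setminus\{l\}\subseteq M\setminus\{k,l\}\subsetneq M\setminus\{k\},
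\]
which contradicts the choice of $(j,k)$. Thus $\cS$ is a shelling of $K$.
\end{proof}

\subsection{From Maximum Classes to Diagonal Complexes}\label{sub:extend}

A \Dfn{flag} in $\{0,1\}^n$ is an increasing family $(C_s)_{s\in\mathbb{Z}}$ in which $C_s$ is $s$-maximum.

\begin{lemma}\label{lem:flag}
Let $C\subseteq\{0,1\}^n$ be $s$-maximum.
\begin{enumerate}[(i)]
\item If $D\subseteq C$ is $(s-1)$-maximum, then $(C\times\{0\})\cup(D\times\{1\})$ is $s$-maximum.
\item There is a flag with $C_s=C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $s\ge0$. The class has $\binom{n}{\le s}+\binom{n}{\le s-1}=\binom{n+1}{\le s}$ elements. Let $U$ be a shattered set. If $n+1\notin U$, then $C$ shatters $U$. Otherwise $D$ shatters $U\setminus\{n+1\}$. In both cases $|U|\le s$.

(ii) We first show, by induction on $n$, that every $s$-maximum class $C$ contains an $(s-1)$-maximum class. This is clear for $n=0$. For $n>0$, the reduction $C^{\{n\}}$ is $(s-1)$-maximum, so it contains an $(s-2)$-maximum class $D$. The class $(C^{\{n\}}\times\{0\})\cup(D\times\{1\})$ lies in $C$, and it is $(s-1)$-maximum by (i). Taking complements shows that $C$ is also contained in an $(s+1)$-maximum class. Iterating in both directions gives the flag.
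\end{proof}

For a class $C$, let $\Gamma(C)$ be the family of sets $G\subseteq\{0,1\}\times[n]$ for which some cube $Q$ of $C$ satisfies $G_j\subseteq Q_j$ for all $j$. Consider its members with two vertices in each column of $Y$, one vertex in each column of $U$, and no other vertices. They correspond to the elements of $C^Y|_U$. If $C$ is $s$-maximum, Proposition \ref{prop:maximum} shows that their number is
\begin{equation}\label{eq:gamma}
\binom{|U|}{\le s-|Y|}.
\end{equation}

Now let $G\subseteq\{0,\dots,d-1\}\times[n]$. Call its $j$th column \Dfn{tall} if $\max G_j\ge2$. The \Dfn{shadow} $\overline{G}$ is obtained by replacing every tall column by $\{0,1\}$. The \Dfn{excess} is
\[
\epsilon(G)=\sum_{j\text{ tall}}(\max G_j-1).
\]

\begin{proposition}\label{prop:extend}
For every flag $(C_s)$ in $\{0,1\}^n$ and every $d\ge2$, the family
\[
K=\big\{G\subseteq\{0,\dots,d-1\}\times[n]:\ \overline{G}\in\Gamma(C_{d-1-\epsilon(G)})\big\}
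\]
is a diagonal complex.
\end{proposition}

\begin{proof}
Passing to a subset can only shrink the shadow and lower the excess. Since the flag is increasing, $K$ is a simplicial complex.

We count the faces with given column sizes. Fix the set $J$ of tall columns and their contents, which determines the excess $\epsilon$. The remaining columns must have size at most two. Let $Y$ and $U$ index those of size two and one. By \eqref{eq:gamma}, there are
\[
\binom{|U|}{\le d-1-\epsilon-|J|-|Y|}
\]
ways to fill them. So the numbers $f_b$ of Lemma \ref{lem:count} do not depend on the flag.

For the flag of Hamming balls, $\overline{G}\in\Gamma(C_s)$ means that at most $s$ columns of $G$ have a positive maximum. The condition defining $K$ then reads $\sum_j\max G_j\le d-1$, so $K=Z$. The result follows from Example \ref{ex:Z} and Lemma \ref{lem:count}.
\end{proof}

\subsection{The Counterexample}\label{sub:counter}

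\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Lemma \ref{lem:flag}(ii), there is a flag $(D_s)$ in $\{0,1\}^{12}$ in which $D_3$ is the class of Theorem \ref{thm:Hall}. Applying Lemma \ref{lem:flag}(i) a total of $n-12$ times, we obtain a flag
\[
C_s=\big\{(c,t)\in\{0,1\}^{12}\times\{0,1\}^{n-12}: c\in D_{s-|t|}\big\}.
\]
Let $K$ be the diagonal complex given by Proposition \ref{prop:extend}.

Define a set $L$ of vertices in columns $13,\dots,n$ by $L_{13}=\{0,\dots,d-4\}$ and $L_j=\{0\}$ for $j>13$. If $(d,n)=(4,12)$, take $L=\emptyset$. For each $3$-dimensional cube $Q$ of $D_3$, put
\[
F_Q=(Q_1|\cdots|Q_{12})\cup L.
\]
If $d=4$, then $F_Q$ has excess $0$, and its shadow is the cube $Q\times\{0\}^{n-12}$ of $C_3$. If $d\ge5$, then $F_Q$ has excess $d-5$, and its shadow is the cube $Q\times\{0,1\}\times\{0\}^{n-13}$ of $C_4$. In both cases $F_Q\in K$. It has $d-1+n$ vertices, so it is a facet.

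Suppose that $K$ has a shelling, and let $F_Q$ be the last facet of this form. Each of its first twelve columns has at most two vertices. By Corollary \ref{cor:two}, $R(F_Q)$ has at most one vertex in each of these columns. Hence there is an element $c\in Q$ with
\[
R(F_Q)\subseteq\{(c_j,j):1\le j\le12\}\cup L.
\]
Since $c$ is not a corner of $D_3$, it lies in a second $3$-dimensional cube $Q'$ of $D_3$. Then $R(F_Q)$ lies in the earlier facet $F_{Q'}$, contrary to the definition of a shelling. So $K$ is not shellable, and its Stanley--Reisner ideal is the required point of $H_{d,n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDNPP} S.~Backman, G.~Dorpalen-Barry, A.~Nathanson, E.~Partida, and N.~Prime, \emph{Line shellings of geometric lattices}, arXiv:2601.05119.

\bibitem{BM} H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

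\bibitem{CS} D.~Cartwright and B.~Sturmfels, \emph{The Hilbert scheme of the diagonal in a product of projective spaces}, Int. Math. Res. Not. (2010), 1741--1771; arXiv:0901.0212.

\bibitem{CCMM} F.~Castillo, Y.~Cid-Ruiz, F.~Mohammadi, and J.~Monta\~no, \emph{$K$-polynomials of multiplicity-free varieties}, arXiv:2212.13091.

\bibitem{CCMW} J.~Chalopin, V.~Chepoi, S.~Moran, and M.~K.~Warmuth, \emph{Unlabeled sample compression schemes and corner peelings for ample and maximum classes}, J. Comput. System Sci. \textbf{127} (2022), 1--28; arXiv:1812.02099.

\bibitem{CM} V.~Chepoi and M.~Maat, \emph{Ample sets in Cartesian products}, arXiv:2607.04014.

\bibitem{CDG} A.~Conca, E.~De~Negri, and E.~Gorla, \emph{Radical generic initial ideals}, arXiv:2108.10115.

\bibitem{Cunn} W.~H.~Cunningham, \emph{A network simplex method}, Math. Programming \textbf{11} (1976), 105--116.

\bibitem{DL} J.~A.~De~Loera, \emph{Nonregular triangulations of products of simplices}, Discrete Comput. Geom. \textbf{15} (1996), 253--264.

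\bibitem{Edels} H.~Edelsbrunner, \emph{An acyclicity theorem for cell complexes in $d$ dimensions}, Combinatorica \textbf{10} (1990), 251--260.

\bibitem{FW} S.~Felsner and H.~Weil, \emph{Sweeps, arrangements and signotopes}, Discrete Appl. Math. \textbf{109} (2001), 67--94.

\bibitem{Hall} H.~T.~Hall, \emph{Counterexamples in discrete geometry}, Ph.D. thesis, University of California, Berkeley, 2004.

\bibitem{Horn} S.~Horn, \emph{A topological representation theorem for tropical oriented matroids}, J. Combin. Theory Ser. A \textbf{142} (2016), 77--112.

\bibitem{Kalai} G.~Kalai, \emph{A simple way to tell a simple polytope from its graph}, J. Combin. Theory Ser. A \textbf{49} (1988), 381--383.

\bibitem{Liu} G.~Liu, \emph{Flip-connectivity of triangulations of the product of a tetrahedron and simplex}, Discrete Comput. Geom. \textbf{63} (2020), 1--30.

\bibitem{Santos} F.~Santos, \emph{The Cayley trick and triangulations of products of simplices}, Contemp. Math. \textbf{374} (2005), 151--177.

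\bibitem{Ziegler} G.~M.~Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
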